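\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm,stmaryrd,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\W}{\mathbb W}
\newcommand{\DD}{\mathbb D}
\newcommand{\cW}{\mathcal W}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\hh}{\llbracket\hbar\rrbracket}
\newcommand{\lh}{(\!(\hbar)\!)}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\HKR}{HKR}

\title{A direct proof of the equivariant algebraic index theorem}
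\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the index theorem of Gorokhovsky, de Kleijn and Nest for a discrete group acting on a formal deformation of a symplectic manifold. After auxiliary central variables are adjoined, the Weyl bundle admits a graded trace. The two sides of the index formula are then values of a single JLO character, and a rescaling joins them. The proof uses no Lie algebra cohomology and no previously known index theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An index theorem identifies two numbers attached to a $K$-theory class. One comes from a trace, or more generally from a cyclic cocycle. The other is an integral of characteristic classes of the symbol. In the algebraic index theorem of Fedosov \cite{Fe} and Nest--Tsygan \cite{NT} the underlying algebra is of the following kind.

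\begin{definition}
Let $(M,\omega)$ be a symplectic manifold of dimension $2d$. A \emph{formal deformation} of $M$ is an algebra $\A=(C^\infty(M)\hh,\star)$ over $\C\hh$, with unit $1$, whose product is given by bidifferential operators and satisfies $f\star g=fg+\frac{i\hbar}{2}\{f,g\}+O(\hbar^2)$. We write $\A_c$ for the ideal of series with compactly supported coefficients, and $\sigma\colon\A\to C^\infty(M)$ for reduction modulo $\hbar$.
\end{definition}

The ideal $\A_c$ carries a canonical trace $\Tr$ with values in $\C\lh$, which is $\C\hh$-linear, continuous and invariant under automorphisms \cite{Fe}. If $a$ is supported in a Darboux chart, and $\A$ is identified there with the Moyal algebra, then
\begin{equation}\label{eq:Tr}
\Tr(a)=(i\hbar)^{-d}\int a\,\frac{\omega^d}{d!}.
\end{equation}
Operators that involve a group of diffeomorphisms have their symbols in a crossed product \cite{SS,PR}. This leads to the equivariant problem solved in \cite{GKN}.

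\subsection{The main result}
Let a discrete group $\Gamma$ act on $\A$ by continuous $\C\hh$-linear automorphisms. Represent a class in $H^k(\Gamma,\C)$ by an invariant alternating cocycle $\xi\colon\Gamma^{k+1}\to\C$. It defines a cyclic cocycle on the algebraic crossed product $\A_c\rtimes\Gamma$ by
\[
\Tr_\xi(a_0g_0\otimes\dots\otimes a_kg_k)=\xi(1,g_1,g_1g_2,\dots,g_1\cdots g_k)\,
\Tr\bigl(a_0\star g_0(a_1)\star\dots\star g_0\cdots g_{k-1}(a_k)\bigr)
\]
if $g_0\cdots g_k=1$, and by zero otherwise. Let
\[
\Phi\colon H^\bullet_\Gamma(M)\longrightarrow HC^\bullet_{per}(C^\infty_c(M)\rtimes\Gamma)
\]
be Connes' map \cite{Co}, in the form used in \cite{GKN}. Let $\hat A_\Gamma$ be the equivariant $\hat A$-class of $M$, and $\theta_\Gamma$ the equivariant characteristic class of $\A$. The definitions are recalled in Sections \ref{s:fed} and \ref{s:pair}.

\begin{theorem}[Gorokhovsky--de Kleijn--Nest]\label{main}
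If $e,f\in M_N(\A\rtimes\Gamma)$ are idempotents with $e-f\in M_N(\A_c\rtimes\Gamma)$, then
\[
\langle\Tr_\xi,[e]-[f]\rangle=\bigl\langle\Phi\bigl(\hat A_\Gamma e^{\theta_\Gamma}[\xi]\bigr),[\sigma(e)]-[\sigma(f)]\bigr\rangle .
\]
\end{theorem}

We prove the formula for all periodic cyclic cycles (Theorem \ref{cyclic}). The class on the right can have components of arbitrarily high degree, and we also show that the sum of their contributions converges $\hbar$-adically.

The proof in \cite{GKN} imports a local index theorem in Lie algebra cohomology from \cite{BNT} and transports it by an equivariant Gelfand--Fuks map. Other approaches to the local theorem use the cocycle of Feigin--Felder--Shoikhet \cite{FFS,CD,Wi,PPT}, or Feynman diagrams \cite{GLL,GLX}. Karabegov \cite{Ka} gave a heat kernel proof of the non-equivariant theorem for star products with separation of variables.

Here no local index theorem is assumed. To any connection on the Weyl bundle, and any homomorphism from $\A$ to its sections, we attach a map $\Psi$ from cyclic chains to differential forms. Three observations finish the proof.
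\begin{itemize}
\item For a linear connection and the homomorphism $\sigma$, the map $\Psi$ is the Hochschild--Kostant--Rosenberg map multiplied by $\hat A$.
\item For a Fedosov connection and its flat sections, a count of degrees shows that $e^\theta\Psi$ integrates to $\Tr$.
\item A rescaling of the Weyl algebra joins the two cases.
\end{itemize}
All three hold in families, so the group requires little extra work. For trivial $\Gamma$ we obtain the theorem of Fedosov and Nest--Tsygan.

The closest earlier argument is Perrot's \cite{Pe}, made equivariant by Perrot and Rodsphon \cite{PR}. They work with symbols of pseudodifferential operators, define a trace by formal Gaussian integration, and evaluate the JLO formula \cite{JLO} for two Dirac operators. That strategy is theirs, and a relation to deformation quantization is announced in \cite{PR}. Our contribution is a trace and a homotopy that carry it out on the Weyl bundle of an arbitrary symplectic manifold. The auxiliary variables are modelled on the Mathai--Quillen formalism \cite{MQ}, and the rescaling plays the part that the Gauss--Manin connection plays in \cite{GLX}. As in \cite{GKN}, we use a simplicial family of Fedosov connections. We obtain it by averaging, an idea due to Yekutieli \cite{Ye}.

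\subsection{Structure of the article}\mbox{}

\medskip\noindent
{\bf Section \ref{s:fed}} constructs Fedosov connections over the Borel construction and recalls the classes $\hat A_\Gamma$ and $\theta_\Gamma$.

\medskip\noindent
{\bf Section \ref{s:char}} defines $\Psi$ and computes it in the two cases above.

\medskip\noindent
{\bf Section \ref{s:pair}} recalls $\Phi$ and expresses $\Tr_\xi$ in the same terms.

\medskip\noindent
{\bf Section \ref{s:proof}} carries out the rescaling and proves the theorem.

\medskip\noindent
The appendix verifies the standard JLO identity with our signs.

\section{Equivariant Fedosov connections}\label{s:fed}

\subsection{The Weyl bundle}

\begin{notation}
Put $\nu=i\hbar$. Repeated indices are summed. A local symplectic frame of $TM$ gives linear coordinates $y^1,\dots,y^{2d}$ on the fibres. Let $\pi^{ij}$ be the Poisson tensor, with $\omega_{li}\pi^{ij}=-\delta_l^j$. The Weyl bundle $\W$ has fibre $\C\llbracket y,\hbar\rrbracket$ and the Moyal product
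\[
uv=\exp\Bigl(\frac\nu2\,\pi^{ij}\partial_{y^i}\partial_{\bar y^j}\Bigr)u(y)\cdot v(\bar y)\Big|_{\bar y=y}.
\]
Thus $[y^i,y^j]=\nu\pi^{ij}$. A dot denotes the pointwise product, and commutators are graded. The Moyal product is homogeneous for the \emph{weight} in which $y^i$ has weight $1$ and $\hbar$ has weight $2$.

For a linear connection $\nabla$ preserving $\omega$, write $\nabla^2y^i=R^i_jy^j$ and put
\[
\hat R=-\frac1{2\nu}(\pi^{-1}R)_{ij}\,y^iy^j,\qquad
\hat A(R)=\det{}^{1/2}\Bigl(\frac{R/2}{\sinh(R/2)}\Bigr).
\]
Then $\nabla^2=[\hat R,\,\cdot\,]$ on $\W$ and $\nabla\hat R=0$.
\end{notation}

We use three standard facts (see \cite[Chapter 5]{Fe} and \cite{GR}). An \emph{equivalence} is an algebra isomorphism of the form $1+\sum_{r\ge1}\hbar^rT_r$ with differential operators $T_r$.
\begin{enumerate}
\item[(F1)] On a contractible Darboux chart, $\A$ is equivalent to the Moyal algebra.
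\item[(F2)] A continuous $\C\hh$-linear automorphism of $\A$ is the composition of a symplectomorphism and an equivalence.
\item[(F3)] A continuous $\C\hh$-linear derivation of a fibre of $\W$ equals $[f,\,\cdot\,]$ for a unique $f\in\nu^{-1}\W$ with $f|_{y=0}=0$.
\end{enumerate}

The infinite jets $ja$ of elements $a\in\A$ form a bundle of algebras $\cJ$. Its canonical flat connection $\nabla^\cJ$ annihilates every $ja$. By (F2), $\Gamma$ acts on $(\cJ,\nabla^\cJ)$. It also acts on $\W$, linearly in $y$, through its action on $M$.

\begin{definition}
A \emph{trivialization} is a smooth isomorphism $\phi\colon\cJ\to\W$ of bundles of topological $\C\hh$-algebras such that
\[
\phi(ja)=\sigma(a)+y^i\partial_i\sigma(a)+(\text{terms of weight}\ge2).
\]
\end{definition}

On a chart as in (F1), the Taylor expansion $ja\mapsto a(x+y)$ is a trivialization. For any two trivializations, $\phi'\phi^{-1}-1$ raises weight. Hence $\log(\phi'\phi^{-1})$ is a derivation that raises weight.

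\begin{lemma}\label{average}
Let $\phi_0,\dots,\phi_j$ be trivializations, and let $t_0,\dots,t_j$ be smooth functions with sum $1$. There is a unique trivialization $\phi$ with $\sum_it_i\log(\phi_i\phi^{-1})=0$. It depends smoothly on parameters.
\end{lemma}

\begin{proof}
Call the sum $V(\phi)$. If a derivation $U$ raises weight by at least $n\ge1$, then $V(e^U\phi)=V(\phi)-U$ modulo derivations raising weight by at least $n+1$. So the iteration $\phi\mapsto e^{V(\phi)}\phi$ stabilizes in each weight and gives a solution. The same congruence shows that two solutions agree in every weight.
\end{proof}

With a partition of unity, the lemma produces a global trivialization. It also joins any two trivializations by a path.

Now let $(\phi,\nabla)$ be a family of trivializations and symplectic connections, parametrized by a manifold with corners $S$. Extend $\nabla$ to $S\times M$ by adding $d_S$. By (F3) there is a unique $\gamma\in\Omega^1(S\times M,\nu^{-1}\W)$ with
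\begin{equation}\label{eq:fedosov}
\phi\,(d_S+\nabla^\cJ)\,\phi^{-1}=\nabla+[\gamma,\,\cdot\,],\qquad\gamma|_{y=0}=0.
\end{equation}
Put
\[
\rho(a)=\phi(ja),\qquad\theta=\hat R+\nabla\gamma+\gamma^2 .
\]
The connection \eqref{eq:fedosov} is flat and annihilates $\rho(a)$. So $\theta$ is central, that is, a scalar $2$-form, and it is closed by the Bianchi identity. We call $(\nabla,\gamma,\rho)$ a \emph{Fedosov datum}. Since $\phi$ is independent of the parameter to leading order,
\begin{equation}\label{eq:positive}
\text{the $S$-component of $\gamma$ and the form $d_S\rho(a)$ have weight at least $1$.}
\end{equation}

\subsection{The Borel construction}
A \emph{simplex} is a tuple $s=(g_0,\dots,g_j)\in\Gamma^{j+1}$. A family of objects on the spaces $\Delta^j\times M$, one for each simplex, is \emph{compatible} if restriction to the $i$-th face corresponds to omitting $g_i$, and if $g\in\Gamma$ carries the object for $s$ to the object for $gs$. Compatible differential forms compute $H^\bullet_\Gamma(M)$ \cite{Du}.

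Let $t_0,\dots,t_j$ be barycentric coordinates. We orient $\Delta^j$ by $dt_j\wedge\dots\wedge dt_1$ and $M$ by $\omega^d$, and write $\int_s$ for the integral over the copy of $\Delta^j\times M$ indexed by $s$. The class $[\xi]$ is represented by the closed compatible Whitney form
\[
\hat\xi_s=\sum_{i_0,\dots,i_k}\xi(g_{i_0},\dots,g_{i_k})\,t_{i_0}\,dt_{i_k}\wedge\dots\wedge dt_{i_1},
\]
which satisfies $\int_{\Delta^k}\hat\xi_s=\xi(s)$ for $s\in\Gamma^{k+1}$.

Fix one trivialization $\phi$ and one symplectic connection $\nabla$ on $M$. For a simplex $s$, let $\phi_s$ be the average of the translates $g_i\phi$ with weights $t_i$, and let $\nabla_s=\sum_it_i\,g_i\nabla$. By the uniqueness in Lemma \ref{average}, the resulting Fedosov data are compatible.

\begin{definition}
The classes $\theta_\Gamma$ and $\hat A_\Gamma$ are those of the compatible forms $\theta$ and $\hat A(R)$.
\end{definition}

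\begin{remark}
Averaging joins any two compatible families, so the classes are independent of the choices. They are the classes of \cite{GKN}, where they are defined by evaluating two Lie algebra cocycles on the connection \eqref{eq:fedosov}. The cocycle of the central extension $\nu^{-1}\W\to\operatorname{Der}\W$ gives the curvature of a lift of this connection, which is $\theta$. The other cocycle gives the $\hat A$-form of its linear part, which is cohomologous to $\hat A(R)$ by Chern--Weil theory.
\end{remark}

\section{A character for the Weyl bundle}\label{s:char}

In this section $X$ is a manifold with corners mapping to $M$, and $\nabla$ is a symplectic connection on the pull-back of $TM$.

\subsection{The trace}
Adjoin to $\Omega(X,\W)$ even variables $p_1,\dots,p_{2d}$ and odd variables $c_1,\dots,c_{2d}$. They are central in the graded sense and transform dually to the $y^i$. Thus $py=p_iy^i$ and $cy=c_iy^i$ are globally defined and parallel. In a local frame, the Moyal product in $y$ is defined on $\Omega(X)[p,c]\llbracket y\rrbracket\lh$. Inside this algebra put
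\[
\cW_0=\Omega(X)\llbracket y\rrbracket[p,c]\lh,\qquad\cW_t=\cW_0\cdot e^{-t\,py}.
\]
So in an element of $\cW_0$ each power of $\hbar$ has a coefficient of bounded degree in $p$. Differentiation preserves $\cW_t$, and therefore $\cW_t\cW_{t'}\subset\cW_{t+t'}$.

\begin{definition}
For $u=f\cdot e^{-py}\in\cW_1$ define the formal Gaussian integral
\[
\cG(u)=\exp(\partial_{y^i}\partial_{p_i})f\big|_{y=p=0}.
\]
Put $\mu=(cy)^2=\frac\nu2\pi^{ij}c_ic_j$. Let $\cB$ be the multiple of the coefficient of $c_1\cdots c_{2d}$ for which $\cB(e^{-\mu})=1$. Set
\[
\tau=\cB\cG\colon\cW_1\longrightarrow\Omega(X)\lh .
\]
\end{definition}

\begin{lemma}\label{trace}
\leavevmode
\begin{enumerate}
\item $\cG$ vanishes on derivatives in $y$ and in $p$, and $\tau$ also vanishes on derivatives in $c$.
\item For $u\in\cW_t$ and $v\in\cW_{1-t}$ we have $\cG(uv)=\cG(u\cdot v)$. Hence $\cG$ and $\tau$ vanish on $[u,v]$.
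\item $\tau\nabla=d\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E=\exp(\partial_{y^i}\partial_{p_i})$. Then $Ep_i=(p_i+\partial_{y^i})E$, so $E(\partial_{y^i}f-p_if)$ vanishes at $y=p=0$. The same holds with $y$ and $p$ exchanged. A derivative in $c$ has no term of top degree in $c$. This proves (1).

Every term of positive order in the Moyal series is a sum of expressions
\[
\pi^{ij}\,\partial_{y^i}u'\cdot\partial_{y^j}v'=\partial_{y^i}\bigl(\pi^{ij}\,u'\cdot\partial_{y^j}v'\bigr),
\]
so (2) follows from (1). Statement (3) holds because $\tau$ is independent of the symplectic frame.
\end{proof}

Let $q$ be the odd $\Omega(X)$-linear derivation given by
\[
qy^i=0,\qquad qc_i=p_i,\qquad qp_i=-\nabla^2c_i .
\]
The operator $\nabla q+q\nabla$ vanishes on $y^i$. It vanishes on $c_i$ because $c$ and $p$ have the same connection matrix, and on $p_i$ by the Bianchi identity. On $c_i$ and $p_i$ we have $q^2=-\nabla^2$. Finally, $qu=\partial_{c_i}(p_iu)-\partial_{p_i}\bigl((\nabla^2c_i)u\bigr)$, so $\tau q=0$. Thus $Q=\nabla+q$ satisfies
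\begin{equation}\label{eq:Q}
Q^2=[\hat R,\,\cdot\,],\qquad Q\hat R=0,\qquad Q(cy)=py,\qquad\tau Q=d\tau .
\end{equation}

\subsection{The character}
A \emph{datum} on $X$ consists of $\nabla$, a form $\gamma\in\Omega^1(X,\nu^{-1}\W)$, and a unital homomorphism of $\C$-algebras $\rho\colon\A\to\Omega^0(X,\W)$. No relation between them is assumed, and $\rho$ need not be $\hbar$-linear. Put
\begin{equation}\label{eq:F}
\DD=Q+[\gamma+cy,\,\cdot\,],\qquad
F=(\hat R+\nabla\gamma+\gamma^2)+py+[\gamma,cy]+\mu .
\end{equation}
Since $F=\hat R+Q(\gamma+cy)+(\gamma+cy)^2$, equations \eqref{eq:Q} and Lemma \ref{trace} give
\begin{equation}\label{eq:curved}
\DD^2=[F,\,\cdot\,],\qquad\DD F=0,\qquad\tau\DD=d\tau .
\end{equation}

The element $N=F-py\in\cW_0$ has positive total degree in forms and $c$. So the Duhamel expansion
\begin{equation}\label{eq:duhamel}
e^{-tF}=\sum_{r\ge0}(-t)^r\int_{\Delta^r}e^{-tv_0\,py}\,N\,e^{-tv_1\,py}\cdots N\,e^{-tv_r\,py}\,dv
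\end{equation}
is finite, and $e^{-tF}\in\cW_t$. Here $dv$ is Lebesgue measure of mass $1/r!$. After the factor $e^{-t\,py}$ is removed, each coefficient of the integrand is a polynomial in $v$.

\begin{definition}
The \emph{character} of the datum is the JLO expression
\[
\Psi(a_0\otimes\dots\otimes a_n)=\int_{\Delta^n}\tau\bigl(\rho(a_0)\,e^{-v_0F}\,\DD\rho(a_1)\,e^{-v_1F}\cdots\DD\rho(a_n)\,e^{-v_nF}\bigr)\,dv\ \in\ \Omega(X)\lh .
\]
\end{definition}

Each $\DD\rho(a_i)$ has total degree one in forms and $c$, so $\Psi$ vanishes for $n>\dim X+2d$. The construction commutes with pull-backs and with the action of $\Gamma$. By \eqref{eq:curved} and the JLO identity (Lemma \ref{jlo}),
\begin{equation}\label{eq:chain}
d\Psi=\Psi(b+B),
\end{equation}
where $b$ and $B$ are the Hochschild and Connes differentials.

\subsection{The linear case}
Write $\HKR(f_0\otimes\dots\otimes f_n)=\frac1{n!}f_0\,df_1\cdots df_n$.

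\begin{proposition}\label{linear}
The datum $(\nabla,0,\sigma)$ has character $\Psi(z)=\HKR(\sigma z)\,\hat A(R)$.
\end{proposition}

\begin{proof}
The elements $\sigma(a)$ and $\DD\sigma(a)=d\sigma(a)$ are central. Also $F=H+\mu$, where $H=\hat R+py$ and $\mu$ is central. Hence $\Psi(z)=\HKR(\sigma z)\,Z$ with $Z=\cG(e^{-H})$. To compute $Z$, consider the matrix
\[
Y^{ij}(t)=\cG\bigl(e^{-tH}\,y^i\,e^{-(1-t)H}\,y^j\bigr).
\]
The commutator $[H,y^i]$ is $R^i_ly^l$ plus a central term. So $Y'=\Lambda-RY$ for a matrix $\Lambda$ independent of $t$. By Lemma \ref{trace},
\[
\int_0^1Y^{ij}\,dt=-\cG\bigl(\partial_{p_i}(e^{-H}y^j)\bigr)=0,\qquad
Y^{ij}(1)-Y^{ij}(0)=\cG\bigl(e^{-H}[y^i,y^j]\bigr)=\nu\pi^{ij}Z .
\]
Integrating the differential equation gives $\Lambda=Y(1)-Y(0)=\nu\pi Z$. Differentiating it gives $Y'(t)=e^{-tR}Y'(0)$, whence $Y'(0)=\frac{R}{1-e^{-R}}\Lambda$. The matrix $\bar Y=\frac12(Y(0)+Y(1))$ therefore satisfies
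\[
R\bar Y=\Lambda-\tfrac12\bigl(Y'(0)+Y'(1)\bigr)=\Bigl(1-\frac R2\coth\frac R2\Bigr)\nu\pi Z .
\]

Let $\mathsf E$ be the derivation that multiplies $2l$-forms by $l$. Then $\mathsf EH=\hat R$, and $\bar Y^{ij}=\frac12\cG\bigl(e^{-H}(y^iy^j+y^jy^i)\bigr)$. Hence
\[
\mathsf EZ=-\cG(e^{-H}\hat R)=\frac1{2\nu}\tr(\pi^{-1}R\bar Y)=\frac12\tr\Bigl(1-\frac R2\coth\frac R2\Bigr)Z .
\]
Together with $Z=1$ in degree zero, this equation determines $Z$ degree by degree. The form $\hat A(R)$ satisfies the same equation and also starts with $1$.
\end{proof}

\subsection{The flat case}

\begin{proposition}\label{flat}
Let $\Psi$ be the character of a Fedosov datum on $S\times M$, and put $\chi=e^\theta\Psi$.
\begin{enumerate}
\item The form $\chi(a_0\otimes\dots\otimes a_n)$ has no component of degree greater than $2d-n$.
\item For $a\in\A_c$ and $t\in S$ we have $\int_{\{t\}\times M}\chi(a)=\Tr(a)$.
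\end{enumerate}
\end{proposition}

\begin{proof}
Since $\theta$ is central, $\chi$ is given by the formula for $\Psi$ with $F$ replaced by
\[
F-\theta=py+[\gamma,cy]+\mu .
\]
Since $\rho(a)$ is flat, $\DD\rho(a)=[cy,\rho(a)]$. In the Duhamel expansion, differential forms thus occur only in the factors $[\gamma,cy]$. Each of these is a $1$-form and contains one $c$. Each of the $n$ factors $\DD\rho(a_i)$ also contains one $c$. As $\tau$ retains only terms of degree $2d$ in $c$, statement (1) follows.

By \eqref{eq:chain} and (1), the form $d\chi(a)=\chi(Ba)$ has degree less than $2d$. So the component of $\chi(a)$ of degree $2d$ is closed. Any two choices of $(\phi,\nabla)$ are joined by a family over $[0,1]$. By Stokes' theorem, $\int_M\chi(a)$ is therefore independent of the choice.

Both sides of (2) are local, $\C\hh$-linear and continuous in $a$. By a partition of unity we may replace $M$ by a chart as in (F1). There we choose $\nabla=d$ and $\rho(a)=a(x+y)$. The connection \eqref{eq:fedosov} is $d-dx^i\partial_{y^i}$, so
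\[
\gamma=\beta_iy^i,\qquad\beta_i=\nu^{-1}\omega_{li}\,dx^l,\qquad\theta=\gamma^2=\omega/\nu .
\]
Now $F=py+\bigl((c_i+\beta_i)y^i\bigr)^2$, and the second term is $\mu$ with $c$ replaced by $c+\beta$. The functional $\cB$ is invariant under this translation. Hence
\[
\Psi(a)=\cG\bigl(\rho(a)\cdot e^{-py}\bigr)=\rho(a)|_{y=0}=a .
\]
So $\chi(a)=a\,e^{\omega/\nu}$, and its integral is \eqref{eq:Tr}.
\end{proof}

\section{Pairing with cyclic chains of the crossed product}\label{s:pair}

\subsection{Passage to group homology}
For an ideal $I$ in a unital algebra $\mathcal A$, let $C_n(\mathcal A,I)\subset\mathcal A^{\otimes(n+1)}$ be spanned by the tensors with at least one factor in $I$. Tensor products are over $\C$. These spaces form a cyclic module. Its periodic complex is $\prod_nC_n(\mathcal A,I)$, with differential $b+B$ and graded by parity. (We set the periodicity variable $u$ of \cite{GKN} equal to $1$.) Chains of $I$ map into this complex, and the formula for $\Tr_\xi$ makes sense on $C_k(\A\rtimes\Gamma,\A_c\rtimes\Gamma)$.

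Let $E_j=\C[\Gamma^{j+1}]$, with the simplicial boundary $\partial$. For a cyclic module $V$ with an action of $\Gamma$, put
\[
\cC(V)=\prod_{j,n}(E_j\otimes V_n)_\Gamma,\qquad
\delta(s\otimes z)=\partial s\otimes z+(-1)^js\otimes(b+B)z .
\]

Suppose that $\Gamma$ acts on $(\mathcal A,I)$. Let $V_n=C_n(\mathcal A,I)$, and let $P_n=V_n\otimes E_n$ with the diagonal cyclic structure. On $E_n$, faces omit an entry, degeneracies repeat one, and the cyclic operator rotates the entries. There is a map of cyclic modules $C_n(\mathcal A\rtimes\Gamma,I\rtimes\Gamma)\to(P_n)_\Gamma$ which sends $a_0g_0\otimes\dots\otimes a_ng_n$ to
\[
\bigl(a_0\otimes g_0(a_1)\otimes\dots\otimes g_0\cdots g_{n-1}(a_n)\bigr)\otimes(g_0,g_0g_1,\dots,g_0\cdots g_n)
\]
if $g_0\cdots g_n=1$, and to zero otherwise. Each $P_n$ is a free $\C\Gamma$-module, so the sequence
\[
\cdots\to(E_1\otimes P_n)_\Gamma\to(E_0\otimes P_n)_\Gamma\to(P_n)_\Gamma\to0
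\]
is exact. By induction on $j$, the image of a periodic cycle $a$ of the crossed product lifts to a cycle $\tilde a\in\cC(P)$, which is unique up to a boundary. Let $Da\in\cC(V)$ be the image of $\tilde a$ under the map $P\to V$ that forgets the group elements.

On homology this is the map $D$ of \cite{GKN}. It is natural in $(\mathcal A,I)$. In particular we may take $D(\sigma a)=\sigma(Da)$.

\begin{lemma}\label{higher}
Let $V_n=C_n(\A,\A_c)$. Let $\xi\otimes\Tr$ be the functional on $\cC(V)$ given by $s\otimes z\mapsto\xi(s)\Tr(z)$ for $(j,n)=(k,0)$, and by zero on the other components. Then every periodic cycle $a$ satisfies
\[
\Tr_\xi(a)=(\xi\otimes\Tr)(Da).
\]
\end{lemma}

\begin{proof}
Put $T(a_0\otimes\dots\otimes a_n)=\Tr(a_0\star\dots\star a_n)$, so that $T$ is unchanged by the face maps. Extend $\xi$ by zero to tuples of length other than $k+1$, and define a functional on $\cC(P)$ by
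\[
\eta(s\otimes z\otimes s')=(-1)^j\,\xi(s,s')\,T(z),\qquad s\in\Gamma^{j+1},\quad s'\in\Gamma^{n+1}.
\]
The operator $B$ repeats an entry of $s'$, so it contributes nothing to $\eta\delta$. The cocycle identity for $\xi$ on the tuple $(s,s')$ gives
\[
\eta\delta(s\otimes z\otimes s')=\bigl(\delta_{j,0}\,\xi(s')-\delta_{n,0}\,\xi(s)\bigr)T(z),
\]
where $\delta_{j,0}$ and $\delta_{n,0}$ are Kronecker symbols. Evaluate this on $\tilde a$. The left side vanishes, and the two terms on the right give $\Tr_\xi(a)$ and $(\xi\otimes\Tr)(Da)$.
\end{proof}

\subsection{Integration over simplices}
Let $L=(L_s)$ be a compatible family of linear maps from the spaces $V_n$ to $\Omega(\Delta^j\times M)\lh$. Assume that each coefficient of $L_s(z)$ has compact support. For a closed compatible form $\alpha$ put
\[
\langle L,\alpha\rangle(s\otimes z)=\int_sL_s(z)\wedge\alpha_s .
\]
With our orientation, Stokes' theorem reads $\int_sd\beta=(-1)^{j-1}\int_{\partial s}\beta$. It shows that $\langle L,\alpha\rangle\circ\delta=0$ whenever $dL=L(b+B)$. It also shows that, for any such family $K$,
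\begin{equation}\label{eq:stokes}
\langle dK+K(b+B),\alpha\rangle=h\circ\delta,\qquad\text{where}\quad
h(s\otimes z)=(-1)^j\langle K,\alpha\rangle(s\otimes z).
\end{equation}

The map $\Phi$ of \cite{GKN} is the transpose of $\HKR\circ D$. That is, for homogeneous $\alpha$ and a periodic cycle $a$ of $(C^\infty(M)\rtimes\Gamma,\,C_c^\infty(M)\rtimes\Gamma)$,
\begin{equation}\label{eq:Phi}
\langle\Phi[\alpha],a\rangle=\langle\HKR,\alpha\rangle(Da).
\end{equation}
Only finitely many components of $Da$ contribute to this expression. The signs in the transposition are left implicit in \cite{GKN}. Ours give ordinary integration over $M$ when $\Gamma$ is trivial, and $\Phi[\xi]=\Tr_\xi$ when $M$ is a point.

\section{Evaluation of the higher traces}\label{s:proof}

Let $(\nabla,\gamma,\rho)$ be the compatible Fedosov data of Section \ref{s:fed}. For $\lambda\in[0,1]$, obtain $\rho_\lambda(a)$ from $\rho(a)$ by the substitution
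\[
y\mapsto\lambda y,\qquad\hbar\mapsto\lambda^2\hbar .
\]
Since the Moyal product is homogeneous, $\rho_\lambda$ is a homomorphism of $\C$-algebras. We have $\rho_1=\rho$ and $\rho_0=\sigma$. Thus $(\nabla,\lambda\gamma,\rho_\lambda)$ is a compatible family of data on the spaces $[0,1]\times\Delta^j\times M$.

Write its character as $\Psi^\lambda+d\lambda\wedge K^\lambda$, and put $K=\int_0^1K^\lambda\,d\lambda$. The $d\lambda$-component of \eqref{eq:chain} integrates to
\begin{equation}\label{eq:homotopy}
\Psi^1-\Psi^0=dK+K(b+B).
\end{equation}
Each coefficient of these forms depends locally on finitely many coefficients of the arguments. It therefore has compact support on $C_n(\A,\A_c)$.

We pair \eqref{eq:homotopy} with the closed compatible form $\alpha=e^\theta\hat\xi$. A cycle in $\cC(V)$ has infinitely many components, so we need the following estimate.

\begin{lemma}\label{convergence}
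Let $L$ be one of $\Psi^0$, $\Psi^1$, $K$. On $E_j\otimes C_n(\A,\A_c)$ the functional $\langle L,\alpha\rangle$ vanishes if $n>j+4d+1$. Its values have $\hbar$-adic order at least $j/4-C$, where $C$ depends only on $d$ and $k$.
\end{lemma}

\begin{proof}
The first assertion is the bound $n\le\dim X+2d$. For the second, give $p$ weight $-1$, and give $c$ and differential forms weight $0$. Then $py$ has weight $0$, the product and $\cG$ preserve weight, and $\cB$ lowers it by $2d$.

Expand the character by \eqref{eq:duhamel} and multiply by $e^\theta$. Apart from $\rho_\lambda(a_0)$ and the exponentials of $py$, each term is built from factors $N$, $\DD\rho_\lambda(a_i)$ and $\theta$. These factors have weight at least $-2$ and form degree at most $2$.

Split each factor into the part that contains $c$, $d\lambda$ or a differential on $M$, and the remaining part, which is a form along $\Delta^j$ alone. A nonzero product contains at most $4d+1$ parts of the first kind. Parts of the second kind have weight at least $1$, by \eqref{eq:positive} and because $\hat R$ has no such part. The integral over $\Delta^j$ requires degree $j-k$ along $\Delta^j$ besides that of $\hat\xi$. So there are at least $(j-k)/2-(4d+1)$ parts of the second kind. The total weight is thus at least $j/2$ minus a constant, and $\hbar$ has weight $2$.
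\end{proof}

The three functionals therefore extend to the product $\cC(V)$ by $\hbar$-adically convergent sums, and \eqref{eq:stokes} remains valid there.

\begin{theorem}\label{cyclic}
For every periodic cycle $a$ of $(\A\rtimes\Gamma,\,\A_c\rtimes\Gamma)$,
\[
\Tr_\xi(a)=\sum_{l\ge0}\Bigl\langle\Phi\bigl((\hat A_\Gamma e^{\theta_\Gamma})_{2l}\,[\xi]\bigr),\sigma(a)\Bigr\rangle ,
\]
where the subscript denotes the component of degree $2l$. The series converges $\hbar$-adically.
\end{theorem}

\begin{proof}
Since $\delta Da=0$, equations \eqref{eq:homotopy} and \eqref{eq:stokes} give
\begin{equation}\label{eq:final}
\langle\Psi^1,\alpha\rangle(Da)=\langle\Psi^0,\alpha\rangle(Da).
\end{equation}

At $\lambda=1$ the datum is a Fedosov datum, and
\[
\langle\Psi^1,\alpha\rangle(s\otimes z)=\int_s\chi_s(z)\wedge\hat\xi_s .
\]
The form $\hat\xi$ contains no differentials on $M$, so $\chi_s(z)$ has to supply all $2d$ of them. By Proposition \ref{flat}(1) this forces $n=0$, and leaves $\chi_s(z)$ no differentials on $\Delta^j$. Hence $j=k$. By Proposition \ref{flat}(2) the integral is then $\xi(s)\Tr(z)$. So $\langle\Psi^1,\alpha\rangle=\xi\otimes\Tr$, and by Lemma \ref{higher} the left side of \eqref{eq:final} is $\Tr_\xi(a)$.

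At $\lambda=0$, Proposition \ref{linear} shows that the right side of \eqref{eq:final} equals
\[
\bigl\langle\HKR,\hat A(R)\,e^\theta\,\hat\xi\bigr\rangle(\sigma Da).
\]
The component $(j,n)$ of $Da$ pairs only with the part of $\hat A(R)e^\theta$ of degree $2l=j+2d-n-k$. Group the terms of this convergent sum according to $l$. By \eqref{eq:Phi} the result is the stated series.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The Chern character of an idempotent is a periodic cycle given by a universal formula \cite[Chapter 8]{Lo}. Since $e-f$ has entries in $\A_c\rtimes\Gamma$, the difference $a=\ch(e)-\ch(f)$ is a cycle of $(\A\rtimes\Gamma,\,\A_c\rtimes\Gamma)$. Moreover $\sigma(a)=\ch(\sigma(e))-\ch(\sigma(f))$. The two pairings in Theorem \ref{main} are the values of the respective cocycles on these cycles, so Theorem \ref{cyclic} applies.
\end{proof}

\appendix

\section{The JLO identity}

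The following computation is standard \cite{JLO,Qu}; see \cite{Go} for the setting of curved differential algebras.

\begin{lemma}\label{jlo}
The character of any datum satisfies $d\Psi=\Psi(b+B)$.
\end{lemma}

\begin{proof}
We omit $\rho$ from the notation and put
\[
\langle x_0,\dots,x_n\rangle=\int_{\Delta^n}\tau\bigl(x_0e^{-v_0F}\cdots x_ne^{-v_nF}\bigr)\,dv .
\]
This bracket is invariant under graded cyclic permutations, by Lemma \ref{trace}. From \eqref{eq:curved} we get
\begin{align*}
d\Psi(a_0\otimes\dots\otimes a_n)={}&\langle\DD a_0,\dots,\DD a_n\rangle\\
&+\sum_{i=1}^n(-1)^{i-1}\langle a_0,\DD a_1,\dots,[F,a_i],\dots,\DD a_n\rangle .
\end{align*}

Since $\DD1=0$, the value of $\Psi B$ on $a_0\otimes\dots\otimes a_n$ is
\[
\sum_{i=0}^n(-1)^{ni}\langle1,\DD a_i,\dots,\DD a_n,\DD a_0,\dots,\DD a_{i-1}\rangle
=\sum_{i=0}^n\langle\DD a_0,\dots,\DD a_i,1,\DD a_{i+1},\dots,\DD a_n\rangle .
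\]
Inserting $1$ after the $i$-th entry multiplies the integrand by $v_i$. As $\sum_iv_i=1$, the sum equals $\langle\DD a_0,\dots,\DD a_n\rangle$.

For the remaining terms, use $\int_0^te^{-vF}[F,a]\,e^{-(t-v)F}\,dv=a\,e^{-tF}-e^{-tF}a$. It gives
\[
\langle\dots,x,[F,a],x',\dots\rangle=\langle\dots,xa,x',\dots\rangle-\langle\dots,x,ax',\dots\rangle ,
\]
where the positions are read cyclically. By the Leibniz rule, the sum over $i$ becomes
\begin{align*}
\langle a_0a_1,\DD a_2,\dots,\DD a_n\rangle
&+\sum_{i=1}^{n-1}(-1)^i\langle a_0,\DD a_1,\dots,\DD(a_ia_{i+1}),\dots,\DD a_n\rangle\\
&+(-1)^n\langle a_na_0,\DD a_1,\dots,\DD a_{n-1}\rangle ,
\end{align*}
which is the value of $\Psi b$.
\end{proof}

\end{document}
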